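\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\aS}{\mathsf{S}}
\newcommand{\aD}{\mathsf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A Universal Turing Machine with\\ Two States and Eight Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Turing machine is universal in the standard sense if it simulates every Turing machine from a finite input on a blank tape and halts exactly when the simulated machine does.
We construct such a machine with two states, eight symbols, and 15 instructions.
The smallest published two-state machine, due to Rogozhin (1996), has 18 symbols, and the published records over all shapes are a state--symbol product of 24 and 22 instructions.
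Three of the eight symbols generate a periodic sequence.
The other five hold one number in unary and multiply it by one of two rational constants, chosen by the phase of the sequence.
We show that this phase can store the finite control of any reversible register machine.
Identifying two symbols gives a machine with two states and seven symbols that never halts but is still universal from finite inputs, the end of the computation being signalled by a fixed local pattern.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Shannon proved in 1956 that two states suffice for a universal Turing machine (UTM), and he asked for the least possible product of the numbers of states and symbols~\cite{Shannon56}.
We write UTM$(m,n)$ for a UTM with $m$ states and $n$ symbols.
Unless we say otherwise, a machine has one tape, starts with finitely many non-blank cells, and must halt when the simulated machine halts.

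The smallest published machines are UTM$(2,18)$ and $(4,6)$ of Rogozhin~\cite{Rogozhin96}, UTM$(3,9)$ of Kudlek and Rogozhin~\cite{KR02}, and UTM$(5,5)$, $(6,4)$, $(9,3)$, and $(15,2)$ of Neary and Woods~\cite{NW09}.
The least product among them is 24, which Rogozhin had reached by 1982, and the least number of instructions is 22~\cite{Survey}.

Yokoyama recently proved that no \emph{reversible} two-state machine is universal, however many symbols it has~\cite{Yokoyama26}.
The state of such a machine only repeats the direction of its last move, so the head carries no information from cell to cell.
Without reversibility the head can carry one bit in each direction.
We show that this bit is enough for universality with far fewer symbols than was known.

\paragraph{Contributions.}
\begin{itemize}
\item \emph{A UTM$(2,8)$} (Table~\ref{tab:U} and Theorem~\ref{thm:main}).
It lowers the published record for two states from 18 symbols to 8, the record for Shannon's product from 24 to 16, and the record for the number of instructions from 22 to 15.
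It is universal in the strict sense used in~\cite{Yokoyama26}, which includes decoding the output.
\item \emph{A finite control stored in a phase} (Sections~\ref{sec:diagrams} and~\ref{sec:control}).
The machine does not simulate tag systems, and it never looks up a rule in a table.
It only multiplies a unary number by one of two constants.
The time that each multiplication takes moves the phase of a periodic sequence, and we use this phase as the control state.
\item \emph{Seven symbols without halting} (Section~\ref{sec:seven}).
If a local pattern may replace halting, seven symbols suffice, still with a finite input on a blank tape.
\end{itemize}
We do not claim that eight is minimal, and the simulation is extremely slow.
All proofs are by hand and have not been formalized.

\paragraph{Related work.}
The history of the problem is surveyed in~\cite{Survey}.
No two-state two-symbol machine is universal~\cite{Pavlotskaya73,Kudlek96}; Pavlotskaya claimed the same for three symbols without publishing a proof.
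An unrefereed two-state machine with 14 symbols has been announced on the Esolang wiki~\cite{Grill}; we have not checked it.
Smaller sizes are known when the tape carries an infinite periodic background: $(2,13)$ with a background on one side~\cite{WN09}, and $(2,4)$, without halting, with backgrounds on both sides~\cite{NWweak}.
Smith's universality proof for Wolfram's $(2,3)$ machine~\cite{Wolfram02,Smith20} uses an infinite non-periodic initial tape.

Several ingredients below are borrowed.
Five of our six instructions on the symbols $\sy a,\sy b,\sy m$ are instructions of Wolfram's machine, and the idea of making a block of $2^k$ such cells emit a prescribed sequence of parities comes from Smith's proof.
Keeping counters in prime exponents and updating them by rational multipliers goes back to Minsky~\cite{Minsky67} and Conway~\cite{Conway72}.
The use of a history register to make a register machine reversible is Morita's~\cite{Morita96}.

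\section{Preliminaries}
\label{sec:prelim}

\begin{definition}[Machines and codes]
A Turing machine (TM) is a finite set of quintuples $[p,s,t,D,q]$, no two of which have the same $p$ and $s$.
In state $p$ and reading $s$, the machine writes $t$, moves in direction $D$, and enters state $q$.
The tape is two-way infinite and $\sy 0$ is the blank.
An instantaneous description (ID) is \emph{halting} if no quintuple applies to it, and \emph{finite} if it has finitely many non-blank cells.
A \emph{code} of a finite ID consists of its state, a list of the cells to the left of the head, and a list of the cells from the head rightwards, both long enough to include all non-blank cells.
\end{definition}

\begin{definition}[Universality]
\label{def:univ}
Let $T_0,T_1,\dots$ be an effective enumeration of the TMs.
A TM $U$ is \emph{universal} if there are total computable functions $\mathrm{enc}$ and $\mathrm{dec}$ such that, for every $i$ and every code $a$ of a finite ID of $T_i$:
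\begin{enumerate}
\item $\mathrm{enc}(i,a)$ is a code of a finite ID of $U$;
\item if $T_i$ halts from $a$ in an ID $\beta$, then $U$ halts from $\mathrm{enc}(i,a)$, and $\mathrm{dec}$ maps every code of the halting ID of $U$ to a code of $\beta$;
\item if $T_i$ does not halt from $a$, then $U$ does not halt from $\mathrm{enc}(i,a)$.
\end{enumerate}
\end{definition}

This is the predicate $\mathrm{IsUTMStrict}$ of~\cite{Yokoyama26}.

A \emph{register machine} is a flowchart over registers $R_1,R_2,\dots$ whose instructions increment a register, decrement a positive register, or branch on whether a register is zero.
We use one known fact~\cite{Minsky67}.
For every partial computable function $\varphi$ there is a register machine that, started with $x$ in $R_1$ and zero elsewhere, stops with $\varphi(x)$ in $R_2$ if $\varphi(x)$ is defined, and runs forever otherwise.

We write $v_p(x)$ for the exponent of the prime $p$ in a nonzero rational $x$, and $\bar c=1-c$ for $c\in\{0,1\}$.

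\section{Constructions}
\label{sec:constr}

\subsection{The machine}

Table~\ref{tab:U} defines the machine $U$.
Each entry gives the written symbol, the direction, and the next state.

\begin{table}[ht]
\centering
\caption{The machine $U$; it halts when it reads $\sy k$ in state $B$}
\label{tab:U}
\medskip
\begin{tabular}{c|ccccc|ccc}
\toprule
 & $\sy0$ & $\sy1$ & $\sy g$ & $\sy h$ & $\sy k$ & $\sy a$ & $\sy b$ & $\sy m$\\
\midrule
$A$ & $\sy k\rmL B$ & $\sy0\rmR A$ & $\sy g\rmR B$ & $\sy g\rmL B$ & $\sy g\rmR B$ & $\sy b\rmL A$ & $\sy a\rmL A$ & $\sy a\rmR B$\\
$B$ & $\sy1\rmL B$ & $\sy0\rmR B$ & $\sy h\rmL B$ & $\sy1\rmL A$ & -- & $\sy b\rmR B$ & $\sy m\rmR A$ & $\sy a\rmL A$\\
\bottomrule
\end{tabular}
\end{table}

A \emph{cycle} begins with the tape
\[
 \underbrace{\sy g}_{\text{wall}}\quad
 \underbrace{e_1\,e_2\cdots e_P}_{\text{generator}}\quad
 \underbrace{\sy a}_{\text{gate}}\quad
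 \underbrace{\sy1\cdots\sy1\,\sy k\,\sy1\cdots\sy1}_{\text{register}}
 \qquad (e_j\in\{\sy a,\sy b\}),
\]
blank elsewhere, and with the head on the wall in state $A$.
It ends when the head is back on the wall.
The register is a word of $\sy1$'s in which at most one cell holds instead a \emph{marker} $\sy g$, $\sy h$, or $\sy k$.
In each cycle the generator hands one bit to the gate, and the gate performs one of two actions on the register.

We first describe what $U$ does (Sections~\ref{sec:register}--\ref{sec:rounds}).
We then program it through the following chain, which is built from right to left in Sections~\ref{sec:diagrams}--\ref{sec:passes}:
\[
 \text{register machine}\longrightarrow\text{transfer program}\longrightarrow\text{diagram}\longrightarrow\text{schedule}.
\]

\subsection{The register and the gate}
\label{sec:register}

An entry of the head from the gate into the register is an \emph{$A$-signal} or a \emph{$B$-signal}, according to the state.
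The head keeps its state and erases $\sy1$'s until it meets the marker or the first blank.
When it travels back in state $B$, it rewrites every erased cell as $\sy1$.

In two cases the head does more than rewrite one cell and turn back in state $B$.
\begin{itemize}
\item An $A$-signal that meets $\sy g$ or $\sy k$ writes $\sy g$ and goes on in state $B$.
It writes $\sy1$ on the first blank, and on its way back it changes the $\sy g$ to $\sy h$.
\item A $B$-signal that meets $\sy h$ writes $\sy1$ and steps left in state $A$.
Let $x$ be the position of the marker in the register.
If $x>1$, the head is on an erased cell; it writes $\sy k$ there and returns in state $B$.
If $x=1$, the head is on the gate in state $A$.
\end{itemize}
Table~\ref{tab:signals} lists all cases.
The last case above is the only one in which the head returns to the gate in state $A$.

\begin{table}[ht]
\centering
\caption{Effects on the register; a cell that the marker leaves becomes $\sy1$}
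\label{tab:signals}
\medskip
\small
\begin{tabular}{llll}
\toprule
Marker & $A$-signal (action $\aS$) & $B$-signal & Action $\aD$\\
\midrule
$\sy g$ & becomes $\sy h$; append $\sy1$ & becomes $\sy h$ & no change\\
$\sy h$, $x>1$ & becomes $\sy g$ & $\sy k$ at $x-1$ & $\sy h$ at $x-1$; append $\sy1$\\
$\sy h$, $x=1$ & becomes $\sy g$ & becomes $\sy1$ & becomes $\sy1$\\
$\sy k$ & becomes $\sy h$; append $\sy1$ & halt & halt\\
none & append $\sy k$ & append $\sy1$ & append $\sy{1k}$\\
\bottomrule
\end{tabular}
\end{table}

Suppose now that the head arrives at the gate from the left in state $B$.
\begin{itemize}
\item If the gate holds $\sy b$, the head writes $\sy m$ and sends an $A$-signal.
On its return it writes $\sy a$ and moves left in state $A$.
This is the \emph{single action} $\aS$.
\item If the gate holds $\sy a$, the head writes $\sy b$ and sends a $B$-signal.
If it returns in state $B$, it continues as in the previous case.
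If it returns in state $A$, it writes $\sy a$ and moves left in state $A$ at once.
This is the \emph{double action} $\aD$.
\end{itemize}
Unless $U$ halts, both actions leave $\sy a$ in the gate and send the head left in state $A$.

\subsection{The generator}

\begin{lemma}
\label{lem:generator}
Let $P$ be a power of two, and let a sequence of actions have period $P$.
There is a generator word of length $P$ for which the successive cycles perform exactly this sequence until $U$ halts.
\end{lemma}

\begin{proof}
Read $\sy a$ as $0$ and $\sy b$ as $1$, and calculate modulo 2.
The wall sends the head right in state $B$.
On a cell of value $0$ the head writes $\sy b$ and goes on.
On a cell of value $1$ it writes $\sy m$, flips the next cell, comes back, writes $\sy a$, and goes on in state $B$.
So it leaves each cell holding the complement of the value it found there, and the return sweep in state $A$ complements all the cells again.
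Hence a cycle replaces the values $e_j$ by
\[
 e'_j=e_j+e'_{j-1}\qquad(e'_0=0).
\]
The gate is flipped to $\sy b$, and the action is $\aS$, exactly when $e'_P=1$.

Extend the given sequence periodically to all $t\in\Z$, and let $f_P(t)=1$ if action $t$ is $\aS$ and $f_P(t)=0$ otherwise.
Define $f_{j-1}(t)=f_j(t)+f_j(t-1)$.
Since $(1+\tau)^P=1+\tau^P$ modulo 2 for the shift $\tau$, we have $f_0=0$.
If $e_j=f_j(t-1)$ for all $j$, then $e'_j=f_j(t)$ by induction on $j$.
So it suffices to start cycle $0$ with $e_j=f_j(-1)$.
\end{proof}

\subsection{Schedules and rounds}
\label{sec:rounds}

A \emph{schedule} is a periodic sequence $(w_i)_{i\in\Z}$ of nonnegative integers such that the sum of $1+w_i$ over some period is a power of two.
It stands for the sequence of actions
\[
 \cdots\,\aS\aD^{w_0}\,\aS\aD^{w_1}\,\aS\aD^{w_2}\cdots,
\]
which a generator can produce from any starting point by Lemma~\ref{lem:generator}.
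We call $\aS\aD^{w_i}$ \emph{slot} $i$, and $w_i$ its \emph{weight}.
For $N\ge1$, let $\langle i,N\rangle$ be the ID at the beginning of the first cycle of slot $i$, with register $\sy1^{N-1}\sy k$.
The run from one such ID to the next is a \emph{round}.

\begin{lemma}
\label{lem:round}
Suppose that $j\ge i$ is the least index with $j\equiv i\pmod2$ and $w_i+w_{i+2}+\dots+w_j\ge N$.
Write this sum as $N+\varepsilon$, and start $U$ from $\langle i,N\rangle$.
\begin{enumerate}
\item If $\varepsilon=0$ and $w_{j+1}=0$, then $U$ reaches $\langle i',\,2N+\frac{i'-i}{2}\rangle$, where $i'=j+2$.
\item If $\varepsilon=1$, then $U$ reaches $\langle i',\,2N+\frac{i'-i}{2}+\frac32\rangle$, where $i'=j+1$.
\item If $\varepsilon\ge2$, then $U$ halts on the last cell of the register.
The register then has the length given in case~2, its other cells are blank, and the gate holds $\sy b$.
\end{enumerate}
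\end{lemma}

\begin{proof}
The first $\aS$ turns the marker into $\sy h$, and every later $\aS$ exchanges $\sy g$ and $\sy h$.
So, while the marker exists, it is $\sy h$ in slots $i,i+2,\dots$ and $\sy g$ in the other slots, where $\aD$ has no effect.
In slots $i,i+2,\dots$, each $\aD$ moves the marker one cell left and appends a cell, except that the $N$th such $\aD$ removes the marker.
This happens in slot $j$, with $\varepsilon$ actions of that slot remaining.

By then, cells have been appended by $N-1$ actions $\aD$ and by the actions $\aS$ of slots $i,i+2,\dots,j$.
The register therefore has length $2N+(j-i)/2$.
If $\varepsilon=0$, the $\aS$ of slot $j+1$ appends $\sy k$, which gives case~1.
Otherwise the next $\aD$ appends $\sy{1k}$.
If $\varepsilon=1$, slot $j+1$ follows.
If $\varepsilon\ge2$, another $\aD$ follows, and its $B$-signal erases the $\sy1$'s and halts on $\sy k$.
\end{proof}

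For example, let $w_0=1$, $w_1=5$, and $w_2=2$.
From $\langle0,2\rangle$ the register passes through $\sy{1k}$, $\sy{1h1}$, $\sy{h111}$, $\sy{g111}$, $\sy{h1111}$, $\sy{11111}$, and $\sy{111111k}$, and $U$ reaches $\langle3,7\rangle$.

The \emph{class} of a round is $i\bmod2$.
A round counts only the weights of slots of its own parity.
The place at which it ends decides whether the class is kept, the class is switched, or $U$ halts.

\subsection{Diagrams}
\label{sec:diagrams}

Let $K\ge16$ be a power of two, and put
\[
 u_0=5,\qquad u_1=11,\qquad H=K-8,\qquad \mu_c=2+\frac{H}{u_c}.
\]
Thus $\mu_0=(K+2)/5$ and $\mu_1=(K+14)/11$.
We use schedules whose period has $2HG$ slots, where $G$ is a power of two and the slots of parity $c$ have total weight $u_cG$.
A period then has $2KG$ actions, which is a power of two as required.

By Lemma~\ref{lem:round}, a round of class $c$ with $N=GY$ lasts about $Y/u_c$ periods and multiplies $Y$ by about $\mu_c$.
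A diagram describes these dynamics without the error terms.

\begin{definition}[Diagrams]
A \emph{diagram} for $K$ is a finite directed graph whose vertices are distinct points of $\Q/\Z$.
Each vertex $\theta$ has a class $c(\theta)\in\{0,1\}$ and a residue $y(\theta)\in\Q/\Z$.
A \emph{sink} is a vertex with no outgoing arc.
A \emph{turn} is a vertex with exactly one incoming and one outgoing arc, whose class differs from that of its predecessor.
We require the following.
\begin{itemize}
\item[(D1)] For every arc $\theta\to\theta'$ there is $Y\in\Q$ such that, with $c=c(\theta)$,
\begin{equation}
\label{eq:arc}
 Y\equiv y(\theta),\qquad \theta+Y/u_c\equiv\theta',\qquad \mu_cY\equiv y(\theta')\pmod1.
\end{equation}
\item[(D2)] All predecessors of a vertex have the same class. If the vertex is a sink, it has the other class.
\item[(D3)] Every cycle of the underlying undirected graph contains a turn.
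\end{itemize}
A \emph{trajectory} is a sequence $(\theta_n,Y_n)_{n\ge0}$, infinite or ending at a sink, in which $Y_0>0$, each $\theta_n\to\theta_{n+1}$ is an arc for which $Y_n$ satisfies~\eqref{eq:arc}, and $Y_{n+1}=\mu_{c(\theta_n)}Y_n$.
\end{definition}

\begin{lemma}
\label{lem:diagram}
Fix a diagram and a vertex $\theta_0$ that is not a sink.
There is a constant $C$ such that, for every sufficiently large power of two $G$, there are a schedule, an integer $i_0$, and rationals $\nu(\theta)$ with $|\nu(\theta)|\le C$ that have the following property.
For any trajectory from $\theta_0$, start $U$ from $\langle i_0,GY_0+\nu(\theta_0)\rangle$.
If the trajectory is infinite, $U$ runs forever.
If it ends with $(\theta_n,Y_n)$, then $U$ halts as in Lemma~\ref{lem:round}(3), with a register of length $GY_n+\nu(\theta_n)$.
\end{lemma}

\begin{proof}
Put $\varepsilon(\theta)=0$ if $\theta$ has no predecessor or has the class of its predecessors.
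Otherwise put $\varepsilon(\theta)=2$ if $\theta$ is a sink and $\varepsilon(\theta)=1$ if it is not.
Put $s(\theta)=0$ if $\varepsilon(\theta)=0$, and $s(\theta)=3/2$ otherwise.

\emph{Offsets.}
We look for rationals $\nu(\theta)$, $p(\theta)$, $x_0(\theta)$, $x_1(\theta)$ such that
\begin{equation}
\label{eq:frac}
 \nu(\theta)\equiv-Gy(\theta),\quad
 p(\theta)\equiv\tfrac12c(\theta)-HG\theta,\quad
 x_c(\theta)\equiv-u_cG\theta\pmod1
\end{equation}
for $c=0,1$, and such that every arc $\theta\to\theta'$, with $c=c(\theta)$, satisfies
\begin{align}
 \nu(\theta')&=2\nu(\theta)+p(\theta')-p(\theta)+s(\theta'),\label{eq:nu}\\
 x_c(\theta')&=x_c(\theta)+\nu(\theta)+\varepsilon(\theta').\label{eq:x}
\end{align}
Substituting \eqref{eq:frac} and \eqref{eq:arc} shows that both equations hold modulo 1; here we use that $\frac12(c(\theta')-c(\theta))+s(\theta')$ is an integer.
Hence, whenever we solve one of these equations for one unknown, the solution has the residue prescribed by~\eqref{eq:frac}.

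With $z=p-\nu$, equation~\eqref{eq:nu} reads
\[
 z(\theta')=z(\theta)-\nu(\theta)-s(\theta').
\]
Choose $\nu(\theta)\in[0,1)$ at every vertex that is not a turn.
By (D3), deleting the outgoing arcs of the turns leaves a forest.
Solve for $z$ along this forest, starting from a value in $[0,1)$ in each tree.
Each deleted arc then determines $\nu$ at its turn.

The arcs that leave vertices of class $c$ also form a forest, because the two arcs at a turn leave vertices of different classes.
Solve \eqref{eq:x} for $x_c$ along that forest in the same way, treating the remaining vertices as one-vertex trees.
All the offsets are bounded by a constant $C$ that depends only on the diagram.

\emph{The schedule.}
Call $\Theta\in\Q$ a \emph{point} if its residue $\theta$ modulo 1 is a vertex, and put
\[
 \iota(\Theta)=2HG\Theta+2p(\theta),\qquad W_c(\Theta)=u_cG\Theta+x_c(\theta).
\]
By \eqref{eq:frac} these are integers, and $\iota(\Theta)$ has parity $c(\theta)$.
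If $G$ is large, each of $\iota,W_0,W_1$ increases by at least 3 from one point to the next.

For a point $\Theta$ with preceding point $\Theta^-$, let $j(\Theta)=\iota(\Theta)-2$ if $\varepsilon(\theta)=0$, and $j(\Theta)=\iota(\Theta)-1$ otherwise.
Of the two slots $j(\Theta)-1$ and $j(\Theta)$, give the one of parity $c$ the weight $W_c(\Theta)-W_c(\Theta^-)$.
Both slots lie in $[\iota(\Theta^-),\iota(\Theta))$.
Give all other slots weight 0.
The weights have period $2HG$, and the slots of parity $c$ in one period have total weight $u_cG$.
So they form a schedule.

\emph{The rounds.}
Let $(\theta,Y)$ be followed by $(\theta',Y')$ in a trajectory, let $c=c(\theta)$, and let $\Theta$ be a point with residue $\theta$.
Then $\Theta'=\Theta+Y/u_c$ is a later point with residue $\theta'$.
Put $N=GY+\nu(\theta)$.
This is an integer, and it is positive for large $G$ because $Y$ is positive and has bounded denominator.

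By \eqref{eq:x}, the slots of parity $c$ in $[\iota(\Theta),\iota(\Theta'))$ have total weight
\[
 W_c(\Theta')-W_c(\Theta)=GY+x_c(\theta')-x_c(\theta)=N+\varepsilon(\theta').
\]
The last of them is $j(\Theta')$, and its weight is at least 3.
If $\varepsilon(\theta')=0$, the slot after it has weight 0.
So Lemma~\ref{lem:round} applies to $\langle\iota(\Theta),N\rangle$ with $j=j(\Theta')$, $\varepsilon=\varepsilon(\theta')$, and $i'=\iota(\Theta')$.
By \eqref{eq:nu}, the new length is
\[
 2GY+2\nu(\theta)+\frac{HGY}{u_c}+p(\theta')-p(\theta)+s(\theta')=GY'+\nu(\theta').
\]
The machine halts in this round exactly when $\theta'$ is a sink.
The lemma follows by induction, with $i_0=\iota(\Theta_0)$ for a point $\Theta_0$ with residue $\theta_0$.
\end{proof}

\subsection{A finite control in the phase}
\label{sec:control}

We use the exponents of 5 and 11 in $Y$ as two counters.
Every round changes both of them, and (D2) restricts the ways in which control paths can meet.
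The following model takes both facts into account.

\begin{definition}[Transfer programs]
A \emph{transfer program} is a finite directed graph acting on two counters $(n_0,n_1)$.
Traversing an edge adds its \emph{update}, which is one of
\[
 (0,1),\qquad(-1,3),\qquad(1,0),\qquad(3,-1).
\]
Each vertex \emph{tests} one counter and is a fork or a join.
A \emph{fork} has at most one incoming edge, and its outgoing edges have distinct labels from $\{0,+\}$.
A \emph{join} has one outgoing edge and one or two incoming edges, which have distinct labels from $\{0,+\}$.
Labels belong to the ends of edges, so an edge from a fork to a join has two.
One fork is the \emph{start}.
Exactly one other vertex, the \emph{stop}, has no outgoing edge.

A \emph{run} is a walk from the start, infinite or ending at the stop, along which the counters are nonnegative and all labels are correct.
A label is \emph{correct} if it is $0$ when the counter tested at its vertex is zero, and $+$ otherwise.
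\end{definition}

For a prime $r>11$ put $M=2^r-1$.
This number is coprime to $2$, $3$, $5$, and $11$.
Call a positive integer $Z$ \emph{normal} if
\[
 Z\equiv1\pmod M,\qquad Z/5^{v_5(Z)}\equiv1\pmod5,\qquad Z/11^{v_{11}(Z)}\equiv1\pmod{11}.
\]
By the Chinese remainder theorem there are normal integers with any given nonnegative values of $v_5$ and $v_{11}$.
A normal integer $Z$ \emph{represents} $(n_0,n_1)$ if $v_5(Z)=120rn_0$ and $v_{11}(Z)=120rn_1$.

\begin{lemma}
\label{lem:control}
For every transfer program there are $r$, $K$, a diagram for $K$, and a non-sink vertex $\theta_0$ with the following property.
If $Z_0$ represents the initial counters of a run, then there is a trajectory from $(\theta_0,Z_0/M)$.
It is infinite if the run is infinite.
Otherwise it is finite and ends with a value $Z/M$, where $Z$ represents the final counters.
\end{lemma}

\begin{proof}
Write $Y=Z/M$, and call the passage along an arc a \emph{step}.
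The prime $r$ will be fixed in part~6.

\emph{1. The multipliers.}
Take $K=2^\kappa$, where $\kappa>0$, $\kappa\equiv3\pmod r$, and $\kappa\equiv56\pmod{12100}$.
Then $K\equiv8\pmod M$, so
\[
 \mu_0\equiv\mu_1\equiv2\pmod M.
\]
Since $100$ and $1210$ divide $12100$, Euler's theorem gives $K\equiv2^{56}$ modulo $5^3$ and modulo $11^3$.
Now $2^{56}\equiv3^8\equiv61\pmod{5^3}$, and $2^{56}+2=2\bigl((33-1)^{11}+1\bigr)\equiv6\cdot11^2\pmod{11^3}$.
Hence
\begin{gather*}
 K+2\equiv3\pmod5,\qquad v_{11}(K+2)=2,\\
 v_5(K+14)=2,\qquad K+14\equiv1\pmod{11}.
\end{gather*}
So a step of class 0 adds $(-1,2)$ to $(v_5(Z),v_{11}(Z))$, and a step of class 1 adds $(2,-1)$.
A \emph{pair} of steps, with classes $01$ or $10$, adds $(1,1)$.

\emph{2. A word of classes for each edge.}
For the updates $(0,1)$ and $(-1,3)$ we use, respectively, the \emph{letters}
\[
 10\,F\,0^2\qquad\text{and}\qquad10\,F\,0^8,
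\]
where $F$ is a \emph{free pair}, to be chosen as $01$ or $10$ separately in each occurrence.
For the other two updates, exchange the classes 0 and 1.
A letter has length $\ell\in\{6,12\}$, and it adds 6 times its update to the two exponents.
A \emph{block} consists of $r$ letters, and an edge is carried out by 20 blocks.
The very first pair of the edge is replaced by $c\bar c$, where $c$ is the counter tested at the tail of the edge.

Follow an edge of a run, starting with a number $Z$ that represents the counters.
If $n_c=0$, the first step makes one exponent $-1$ and the second step makes it $1$; we call such a pair \emph{failing}.
No exponent is negative at any other time.
Indeed, both exponents are positive after the first pair of every letter, so the free pair is safe.
The remaining steps of the letter lower one exponent to its value at the end of the letter, which is nonnegative.
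Every later letter begins by lowering the other exponent, which is at least 6 by then.

The number of steps in the edge is a multiple of $r$, and each class occurs a multiple of 20 times.
The unit groups modulo 5 and 11 have orders dividing 20.
So at the end of the edge $Z$ is normal again, and it represents the new counters.

\emph{3. Addresses and sheets.}
All vertices will have the form $\theta=t/(55M)$, with $t\in\Z/55M$.
Such a vertex is determined by its \emph{address} $t\bmod M$ and its \emph{sheet} $t\bmod55$.
A step of class 0 adds $11Z$ to $t$, and a step of class 1 adds $5Z$.
After $n$ steps of a block we have $Z\equiv2^n\pmod M$.
So the next step adds $11\cdot2^n$ or $5\cdot2^n$ to the address, according to its class.

A step outside a failing pair has $u_c\mid Z$, so it does not change the sheet.
A failing pair $01$ starts with $Z\equiv1\pmod5$ and adds $11Z$ and then $(K+2)Z$.
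A failing pair $10$ starts with $Z\equiv1\pmod{11}$ and adds $5Z$ and then $(K+14)Z$.
Thus the two steps of a failing pair $c\bar c$ add to the sheet
\begin{equation}
\label{eq:sheet}
 11\text{ and }33\quad(c=0),\qquad\qquad 5\text{ and }45\quad(c=1).
\end{equation}
These numbers and their sums $\delta_0=44$ and $\delta_1=50$ are all nonzero modulo 55.

\emph{4. The graph.}
Take a \emph{station} $(v,\sigma)$ for each vertex $v$ of the program and each $\sigma\in\Z/55$.
For each edge from $v$ to $v'$, take one copy on each sheet $\sigma$.
\begin{itemize}
\item The copy leaves $(v,\sigma-\delta_c)$ if $v$ is a fork that tests $c$ and the label at $v$ is 0. Otherwise it leaves $(v,\sigma)$.
\item It enters $(v',\sigma+\delta_c)$ if $v'$ is a join that tests $c$ and the label at $v'$ is 0. Otherwise it enters $(v',\sigma)$.
\end{itemize}
Put 19 further stations between the 20 blocks of each copy.
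Every block now leads from one station to another, and two different blocks share at most one station.

The arcs of the diagram are the steps of the blocks, and its vertices are the positions between steps.
Consecutive blocks of a copy are glued end to end.
At a fork, the outgoing blocks begin at a common vertex, which is the end of the incoming block if there is one; the first pair is failing on the edge labelled 0.
At a join, the first pair of the outgoing block has one version for each incoming edge, attached to the end of that edge.
It is failing for the label 0, and the versions end at a common vertex.

A vertex gets the sheet of its copy, except that the first two vertices of a failing pair get the sheets from which the increments~\eqref{eq:sheet} lead to that sheet.
These rules agree at glued vertices.
The class of a vertex is that of its outgoing steps; a sink gets the class required by (D2).
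At position $n$ of a block put $y=2^n/M$, except that $y=\mu_c/M$ in the middle of a failing pair $c\bar c$.

\emph{5. Choosing the free pairs.}
Give each station an address, independently and uniformly in $\Z/M$.
At position $n$, the pair $01$ adds $21\cdot2^n$ to the address and the pair $10$ adds $27\cdot2^n$.
So a block adds
\[
 \text{a constant}\;+\;6\sum_{j=0}^{r-1}\beta_j2^{\ell j+2},
\]
where $\beta_j=1$ if its $j$th free pair is $10$, and $\beta_j=0$ otherwise.
The exponents $\ell j+2$ run through all residues modulo $r$, and 6 is invertible modulo $M$.
Hence exactly one string $\beta\ne1^r$ makes the block lead from the address of its first station to that of its last.
We choose this string, and now every vertex has an address.
The string of a block is uniform among $M$ strings, and the strings of any two different blocks are independent.

\emph{6. Distinct vertices are distinct points.}
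Take two distinct vertices, lying on blocks $e$ and $e'$.

If $e$ and $e'$ share no station, the address of the first station of $e'$ is independent of both strings and of the address of the first station of $e$.
So the two vertices have the same address with probability $1/M$.

Suppose next that $e=e'$, or that one of the blocks ends at the station where the other begins.
The two addresses then differ by the sum of the increments of $d$ consecutive steps, for some $d\ge0$.
\begin{itemize}
\item If $d=0$, the vertices lie on the two versions of a pair at a join. Their sheets differ by~\eqref{eq:sheet}.
\item If $1\le d\le r-4$, the sum is a power of two times a positive integer that is at most $11(2^d-1)<M$. It is nonzero modulo $M$.
\item If $d>r-4$ and $r$ is large, the steps include $q=\lceil r/30\rceil$ whole free pairs of one block.
When all other free pairs are fixed, the $2^q$ choices for these pairs give different sums.
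So the addresses agree with probability at most $2^{-q}(2^r/M)^2\le2^{1-q}$.
\end{itemize}

In the remaining case, $e$ and $e'$ are different blocks that leave the same fork or enter the same join.
We may assume that neither vertex is common to both blocks, since that was covered by $e=e'$.
Then the sheets differ by~\eqref{eq:sheet}.

There are $O(r)$ vertices, so some two of them coincide with probability $O(r^22^{-r/30})$.
Fix a prime $r$ for which this probability is less than 1, and fix addresses for which no two vertices coincide.

\emph{7. The conditions.}
For (D1) on an arc at position $n$ outside a failing pair, take $Y=Z/M$ with $55\mid Z$ and $Z\equiv2^n\pmod M$.
For the two arcs of a failing pair $c\bar c$, take $Y=Z/M$ and $Y=\mu_cZ/M$, where $Z$ is normal and not divisible by $u_c$.

A vertex has two predecessors only at the end of the first pair at a join, and both have the same class.
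This gives (D2).
An undirected cycle must pass through a whole interior block of some copy, and every block contains a turn.
This gives (D3).

Let $\theta_0$ be the vertex at the station $(\text{start},0)$.
Because the labels along a run are correct, a pair in the diagram is marked as failing exactly when it fails for the current $Z$.
By parts 2 and 3, the sequence starting from $(\theta_0,Z_0/M)$ therefore follows copies of the edges of the run.
It reaches a sink exactly when the run reaches the stop.
\end{proof}

\subsection{From register machines to transfer programs}
\label{sec:passes}

Let $p_1,p_2,\dots$ be the odd primes.

\begin{lemma}
\label{lem:program}
For every partial computable function $\varphi$ there is a transfer program that has, for every $x$, a run with initial counters $(4p_1^x-2,0)$.
This run is finite exactly when $\varphi(x)$ is defined.
It then ends with counters $(\Gamma-1,0)$, where $v_{p_2}(\Gamma)=\varphi(x)$.
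\end{lemma}

\begin{proof}
Take a register machine for $\varphi$ with a single stop instruction.

\emph{Reversibility.}
Following Morita~\cite{Morita96}, we first arrange that control paths meet only at \emph{joins on a register}.
At such a join, the register is zero whenever control arrives by one path and positive whenever it arrives by the other.
Add two registers $X$ and $X'$, and replace each meeting of two paths $\beta=0,1$ by the following, which is entered with $X'=0$.
Each path first moves the contents of $X$ to $X'$ by a loop of its own, whose entrance is a join on $X'$.
Path $\beta$ then enters the common loop
\begin{align*}
 &\mathrm{join}_0\text{ on }X;\quad X:=X+1;\quad \mathrm{join}_1\text{ on }X;\quad X:=X+1;\\
 &\text{leave if }X'=0;\quad X':=X'-1;\quad \text{go to }\mathrm{join}_0
\end{align*}
at $\mathrm{join}_\beta$.
The register $X$ is zero on entry and positive whenever a join is reached from inside the loop.
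On leaving, $X'=0$ and the original registers are unchanged.

\emph{Passes.}
Say that counter $c$ \emph{holds} $\Gamma$ if $n_c=\Gamma-1$ and $n_{\bar c}=0$.
A \emph{pass} from $c$ to $\bar c$ is given by integers $a_j\ge4$, indexed by $j\in\Z/b$.
In it, an \emph{increment} is an edge that adds 1 to $n_{\bar c}$.
Consecutive edges of a chain are linked by forks that test $\bar c$ and have only an edge labelled $+$.

Stage $j$ of the pass has a join $J_j$ that tests $\bar c$, and an increment from $J_j$ to a fork that tests $c$.
Two chains leave this fork.
\begin{itemize}
\item The chain labelled $+$ subtracts 1 from $n_c$ and adds 3 to $n_{\bar c}$, makes $a_j-4$ increments, and arrives at $J_{j+1}$ with label $+$.
\item The chain labelled $0$ makes $a_j-2$ increments. It is \emph{exit} $j+1$.
\end{itemize}
\emph{Entry} $j$ is an edge into $J_j$ with label 0.
Unused entries and exits are omitted.

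A whole stage adds $a_j$ to $n_{\bar c}$, and a stage left by its exit adds $a_j-1$.
So, if the pass is entered by entry $j$ while $c$ holds $\Gamma$, all labels met are correct, the pass is left by exit $j+\Gamma$, and $\bar c$ then holds
\[
 a_j+a_{j+1}+\dots+a_{j+\Gamma-1}.
\]
We use four kinds of passes, where $p$ is an odd prime.
\begin{itemize}
\item \emph{Multiplying}: $b=1$. The pass multiplies $\Gamma$ by $a_0$.
\item \emph{Dividing}: $b=p$, and $\sum_j a_j$ is a power of two $2^e$. If $p\mid\Gamma$, the pass leads from entry 0 to exit 0 and multiplies $\Gamma$ by $2^e/p$.
\item \emph{Splitting}: $b=p$ and all $a_j=4$. From entry 0 the pass leads to exit $\Gamma\bmod p$, and it multiplies $\Gamma$ by 4.
\item \emph{Collecting}: the same pass, entered by entry $-\Gamma\bmod p$. It always leads to exit 0.
\end{itemize}

\emph{Instructions.}
Between instructions, counter 0 holds a number $\Gamma=2^e\prod_ip_i^{R_i}$, in which $e$ is irrelevant and the product ranges over all registers, including $X$ and $X'$.
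Each instruction takes one pass from counter 0 to counter 1 and one pass back.
Let $R_i$ be its register and let $p=p_i$.
\begin{itemize}
\item To increment $R_i$, multiply by $4p$ and then by 4.
\item To decrement $R_i$, use a dividing pass and then multiply by 4.
\item To branch on $R_i$, use a splitting pass.
Its exit 0 leads to one collecting pass, for the outcome $R_i>0$.
All its other exits lead to a second collecting pass, for the outcome $R_i=0$.
\item For a join on $R_i$, give each incoming path its own splitting pass.
Exit 0 of the pass for $R_i>0$, and the nonzero exits of the pass for $R_i=0$, all lead to one collecting pass.
\end{itemize}
In the last two cases exit $\rho$ is connected to entry $-4\rho$.
As $p$ is odd, no entry receives two edges.
Finally, the start tests counter 0 and has one edge, with label $+$ and update $(1,0)$, into the first instruction.
After this edge, counter 0 holds $4p_1^x$.
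\end{proof}

\section{The new UTM and its universality}
\label{sec:univ}

\begin{theorem}
\label{thm:main}
The machine $U$ of Table~\ref{tab:U}, which has two states, eight symbols, and 15 quintuples, is universal in the sense of Definition~\ref{def:univ}.
In particular, its halting problem for finite IDs is undecidable.
\end{theorem}

\subsection{Proof of universality}

Number codes and pairs $(i,a)$ effectively.
Let $\varphi$ be the partial computable function that maps $(i,a)$ to a code of the ID in which $T_i$ halts from $a$, and that is undefined if $T_i$ does not halt.
Apply Lemma~\ref{lem:program} to $\varphi$, then Lemma~\ref{lem:control} to the resulting program, and then Lemma~\ref{lem:diagram} to the resulting diagram, taking $G>2CM$.
This fixes $r$, $M$, $G$, $i_0$, $\nu$, and a schedule, none of which depends on the input.

Let $x$ be the number of $(i,a)$, and let $Z_0$ be the least normal integer that represents $(4p_1^x-2,0)$.
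Define $\mathrm{enc}(i,a)$ to be a code of
\[
 \langle\,i_0,\;GZ_0/M+\nu(\theta_0)\,\rangle.
\]
This is a finite ID, and it is computable from $(i,a)$.
By the three lemmas, $U$ halts from it exactly when $\varphi(x)$ is defined.
This proves conditions 1 and 3 and the first half of condition~2.

Suppose that $U$ halts.
By Lemma~\ref{lem:round}(3), the length $N$ of the register is one more than the number of blanks between the head and the nearest non-blank cell on its left.
So $N$ can be read from any code of the halting ID.
We have $|N-GZ/M|\le C$, where $Z$ represents the final counters $(\Gamma-1,0)$.
Hence $Z$ is the integer nearest to $NM/G$, and
\[
 \Gamma=1+\frac{v_5(Z)}{120r},\qquad \varphi(x)=v_{p_2}(\Gamma).
\]
The function $\mathrm{dec}$ performs this calculation, and it returns a default value on codes for which the calculation fails.
It is total and computable, and it satisfies condition~2.\qed

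\subsection{Counting states and symbols}

The eight symbols include the blank.
One of the 16 entries is left undefined for halting, which is the convention used for the published machines of Section~\ref{sec:intro}.
Both states are entered by moves in both directions, so $U$ is not reversible, in agreement with~\cite{Yokoyama26}.

Every encoded input is one fixed word followed by $\sy1^{N-1}\sy k$.
The fixed word can be found by a finite search, but it is far too long to print.
The number $N$ is more than doubly exponential in $x$.

\section{Seven symbols without halting}
\label{sec:seven}

In state $A$, the symbols $\sy g$ and $\sy k$ are treated alike, so $\sy k$ serves only to make $U$ halt.
Let $U'$ be obtained from $U$ by deleting the column of $\sy k$ and writing $\sy g$ in place of $\sy k$.
It has two states and seven symbols, and all its 14 entries are defined.

\begin{theorem}
\label{thm:seven}
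Start $U'$ from $\mathrm{enc}(i,a)$ with $\sy k$ replaced by $\sy g$.
Then $T_i$ halts from $a$ if and only if, at some time, $U'$ reads $\sy g$ in state $B$ while the next cell to the right is blank.
In that case $\mathrm{dec}$ maps every code of the first such ID to a code of the halting ID of $T_i$.
\end{theorem}

\begin{proof}
Until $U$ halts, the run of $U'$ is the run of $U$ with $\sy k$ replaced by $\sy g$.
If $U$ halts, it reads $\sy k$ in state $B$ on the last cell of the register.
So the pattern occurs at that time, and the decoding is unchanged.

Before that time, $U$ never reads $\sy k$ in state $B$, and it reads $\sy g$ in state $B$ only when $\sy g$ is the marker.
A newly appended marker is $\sy k$.
The $A$-signal that first changes it also appends a $\sy1$ before the marker is read again, and the marker never moves right.
Hence, whenever $U$ reads $\sy g$ in state $B$, the next cell holds $\sy1$.
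\end{proof}

The non-halting machines of~\cite{NWweak} also report the end of a computation by a pattern.
They have fewer symbols than $U'$, but they need periodic backgrounds on both sides.

\section{Conclusion}

We have shown that two states and eight symbols suffice for a universal Turing machine in the standard model.
The least number of symbols for two states therefore lies between 3 and 8, whereas for reversible machines no number of symbols is enough~\cite{Yokoyama26}.
The saving comes from leaving all program logic to the arithmetic of a periodic sequence, so that the table only has to generate the sequence and move one marker.

We do not know whether the eighth symbol, which is used only for halting, can be removed.
The earlier small UTMs simulate Turing machines in polynomial time~\cite{Survey}, and it is open whether a machine of our size can do so.
It would also be worthwhile to find out how far a control stored in a phase can reduce the size of reversible machines with three or more states.

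\begin{thebibliography}{99}

\bibitem{Grill}
ais523.
Grill Tag.
Esolang wiki, \texttt{esolangs.org/wiki/Grill\_Tag}.

\bibitem{Conway72}
J.~H. Conway.
Unpredictable iterations.
In \emph{Proceedings of the 1972 Number Theory Conference}, University of Colorado, 49--52, 1972.

\bibitem{Kudlek96}
M.~Kudlek.
Small deterministic Turing machines.
\emph{Theoretical Computer Science} 168:241--255, 1996.

\bibitem{KR02}
M.~Kudlek and Yu.~Rogozhin.
A universal Turing machine with 3 states and 9 symbols.
In \emph{Developments in Language Theory 2001}, LNCS 2295, 2002.

\bibitem{Minsky67}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Morita96}
K.~Morita.
Universality of a reversible two-counter machine.
\emph{Theoretical Computer Science} 168:303--320, 1996.

\bibitem{NW09}
T.~Neary and D.~Woods.
Four small universal Turing machines.
\emph{Fundamenta Informaticae} 91, 2009.

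\bibitem{NWweak}
T.~Neary and D.~Woods.
Small weakly universal Turing machines.
arXiv:0707.4489.

\bibitem{Survey}
T.~Neary and D.~Woods.
The complexity of small universal Turing machines: a survey.
arXiv:1110.2230.

\bibitem{Pavlotskaya73}
L.~M. Pavlotskaya.
Solvability of the halting problem for certain classes of Turing machines.
\emph{Mathematical Notes} 13:537--541, 1973.

\bibitem{Rogozhin96}
Yu.~Rogozhin.
Small universal Turing machines.
\emph{Theoretical Computer Science} 168:215--240, 1996.

\bibitem{Shannon56}
C.~E. Shannon.
A universal Turing machine with two internal states.
In \emph{Automata Studies}, Princeton University Press, 157--165, 1956.

\bibitem{Smith20}
A.~Smith.
Universality of Wolfram's 2,\,3 Turing machine.
\emph{Complex Systems} 29(1):1--44, 2020.

\bibitem{Wolfram02}
S.~Wolfram.
\emph{A New Kind of Science}.
Wolfram Media, 2002.

\bibitem{WN09}
D.~Woods and T.~Neary.
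Small semi-weakly universal Turing machines.
\emph{Fundamenta Informaticae} 91, 2009.

\bibitem{Yokoyama26}
T.~Yokoyama.
On small universal reversible Turing machines: improved conversions, the two-state case, and the three-state two-symbol case.
arXiv:2611.00153, 2026.

\end{thebibliography}

\end{document}
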